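\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newcommand{\maf}{\mathrm{maf}}
\newcommand{\poly}{\mathrm{poly}}

\title{Sweeping two trees: faster algorithms for parsimony distance and agreement forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetic trees describe the descent of a set of species (``taxa''), and one often needs to measure how far two such trees on the same $n$ taxa disagree. Kelk, Meuwese and Wagner computed one such measure, the \emph{maximum parsimony distance on two-state characters}, in time $O^*(1.5895^n)$, and refined this to $O^*(1.5834^n)$. We lower the running time to $O(1.2600^n)$, and we also give an $O^*(2^d)$ algorithm, where $d$ is the distance itself. Next, we prove that the TBR distance is at most $20d$, which yields a linear kernel. Similar techniques compute the size $k$ of a \emph{maximum agreement forest}, rooted or unrooted, in time $O^*(1.2721^k)$. Finally, we show that if 3-SAT can be solved in subexponential time, as has recently been claimed, then all three problems can be solved in time subexponential in $d$ or $k$.
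\end{abstract}

\section{Introduction}

The evolutionary history of a set $X$ of species is commonly summarised by a \emph{phylogenetic tree}, a binary tree whose leaves are the elements of $X$. Different genes and different inference methods tend to produce different trees, so it is necessary to quantify the disagreement between two trees $T,T'$ on the same $n$ taxa. Several of the standard measures are NP-hard to compute, and have been studied intensively through exponential-time and parameterised algorithms. We write $O^*(\cdot)$ to hide polynomial factors.

Our main subject is the \emph{maximum parsimony distance} \cite{FK,MW} on two-state characters, $d^2_{MP}$, which is NP-hard \cite{KF}. Kelk, Meuwese and Wagner \cite{KMW} computed it in time $O^*(1.5895^n)$ by enumerating certain matchings in one of the trees. They refined this to $O^*(1.5834^n)$, and showed that their pruning rule can leave $\Omega(1.56^n)$ matchings. In terms of $d=d^2_{MP}(T,T')$, the best previous bound known to us is $O^*(2^{O(d\log d)})$. It follows from the kernel with $O(d\log d)$ taxa of Deen et al.\ \cite{Deen}.

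In this article we compute $d^2_{MP}$ in time $2^{n/3+o(n)}=O(1.2600^n)$, and also in time $O^*(2^d)$. For any fixed number $t$ of states the bounds are $t^{n/3+o(n)}$ and $O^*(t^d)$. These algorithms use exponential space, so we add an $O^*(1.4143^n)$ algorithm that, like the one in \cite{KMW}, uses polynomial space. The idea is to sweep through the taxa in an order that cuts one tree in very few places, and to pay only for the cuts in the other tree. Dynamic programming along a layout of a sparse graph is a standard method \cite{FH}, and Gaspers \cite{Gaspers} recently obtained better layouts of cubic graphs by sorting random labels. Applied directly to the union of the two trees, with three states per edge, his bound would give about $1.36^n$.

Our second contribution is the inequality $d_{TBR}\le 20\,d^2_{MP}$, where $d_{TBR}$ is the tree bisection and reconnection distance. It removes the logarithm from the kernel of \cite{Deen}. A linear bound was previously known when the number of states is unrestricted \cite{JKS}.

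Third, we treat the other two problems of \cite{KMW}: unrooted and rooted \emph{maximum agreement forest}, solved there in time $O^*(2.2973^n)$ and $O^*(2.0649^n)$. In terms of the size $k\le n+1$ of the forest, the best bounds known to us are $O^*(2.846^k)$ for unrooted trees, by Mestel et al.\ \cite{Mestel}, and $O^*((\phi+\varepsilon)^k)$ for rooted trees, by Shi et al.\ \cite{Shi}. Here $\phi\approx1.618$ is the golden ratio. We obtain $\phi^{k/2+o(k)}+\poly(n)=O^*(1.2721^k)$ for both.

Gaspers \cite[Section 1.2]{Gaspers} reports that two recent preprints claim a subexponential-time algorithm for (counting) 3-SAT. We have not checked these claims and do not assume them. If they are correct, a routine encoding computes $d^2_{MP}$ in time $2^{o(n)}$, which is asymptotically better than any bound $c^n$. We prove that more would then be true: all three problems would be solvable in time subexponential in $d$ or $k$. For $d^2_{MP}$ this step needs our linear kernel.

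Section \ref{sec:pre} fixes notation and Section \ref{sec:sweep} develops the sweeping tools. Section \ref{sec:mp} contains the algorithms for parsimony distance, Section \ref{sec:kernel} the kernel, and Section \ref{sec:maf} the algorithm for agreement forests. Section \ref{sec:disc} discusses subexponential time and what remains open.

\section{Preliminaries}\label{sec:pre}

We follow the terminology of \cite{SS}. An \emph{unrooted binary phylogenetic tree} on $X$, or simply a tree on $X$, has leaf set $X$ and internal vertices of degree 3. Throughout, $n=|X|\ge3$, $t\ge2$ is a fixed integer, and $\log$ has base 2.

A \emph{character} is a map $f:X\to\{1,\dots,t\}$, not necessarily surjective; its values are \emph{states}. An \emph{extension} of $f$ assigns states to the internal vertices too, and its \emph{mutation edges} are those whose ends have different states. The \emph{parsimony score} $l_f(T)$ is the least number of mutation edges in an extension. We define
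\[
d^t_{MP}(T,T')=\max_f|l_f(T)-l_f(T')|,
\]
so that $d^2_{MP}\le d^t_{MP}$. Fitch's algorithm \cite{Fitch} computes $l_f(T)$ as follows. Root $T$ by subdividing an edge, and give each leaf $x$ the set $\{f(x)\}$. Give every other vertex the intersection of the sets of its two children if this is nonempty, and their union otherwise. Then $l_f(T)$ is the number of \emph{union vertices}, those where the second case occurs.

For $Y\subseteq X$, let $T[Y]$ be the smallest subtree containing $Y$, and obtain $T|Y$ from it by suppressing vertices of degree 2. An \emph{agreement forest} for $T,T'$ is a partition of $X$ into \emph{components} $Y$ with $T|Y=T'|Y$, such that the subtrees $T[Y]$ are pairwise vertex-disjoint, and so are the subtrees $T'[Y]$. We write $\maf(T,T')$ for the least number of components. For unrooted trees $d_{TBR}=\maf-1$ \cite{AS}. The rooted version is defined in Section \ref{sec:maf}. We use two known reductions, both running in polynomial time on distinct trees.
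\begin{itemize}
\item[(R1)] A pair of unrooted \cite{AS} or rooted \cite{BS} trees can be reduced to a pair with the same value $k$ of $\maf$ and with $O(k)$ taxa.
\item[(R2)] A pair of trees can be reduced to a pair with the same value of $d^t_{MP}$, whose number of taxa is at most a constant times its TBR distance (\cite{Deen}, building on \cite{KFMW}).
\end{itemize}

For a vertex set $U$ of a graph, $\partial(U)$ is the number of edges with exactly one end in $U$. For disjoint sets $P,Q$, $e(P,Q)$ is the number of edges between them. If $S,P,Q$ are pairwise disjoint, then checking each edge gives
\begin{equation}\label{eq:sub}
\partial(S\cup P)+\partial(S\cup Q)=\partial(S)+\partial(S\cup P\cup Q)+2e(P,Q).
\end{equation}
In particular $\partial$ is \emph{submodular}: $\partial(U\cap W)+\partial(U\cup W)\le\partial(U)+\partial(W)$. For a tree $T$ on $X$ and $Y\subseteq X$ put
\[
\lambda_T(Y)=\min\{\partial(U):U\subseteq V(T),\ U\cap X=Y\}.
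\]
This is the parsimony score of the two-state character $Y\mid X\setminus Y$. The function $\lambda_T$ inherits submodularity from $\partial$, is invariant under complementation, and changes by at most one when one taxon is added to $Y$. It follows that $\lambda_T(Y\cup Z)$ and $\lambda_T(Y\setminus Z)$ are at most $\lambda_T(Y)+\lambda_T(Z)$. The \emph{width on $T$} of an ordering of $X$ is the largest value of $\lambda_T$ on a prefix.

\section{Sweeping a tree}\label{sec:sweep}

The first two lemmas are standard.

\begin{Lemma}\label{lem:centroid}
For a tree with $N$ vertices and maximum degree at most 3, one can find in polynomial time an ordering of the vertices in which every prefix $U$ has $\partial(U)\le3\log N$.
\end{Lemma}

\begin{proof}
Choose a vertex $c$ whose removal leaves subtrees with at most $N/2$ vertices each. List these subtrees one after another, each ordered recursively, and then list $c$. A prefix cuts at most three edges at $c$, and its other cut edges lie in a single subtree.
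\end{proof}

We call this the \emph{centroid ordering}.

\begin{Lemma}\label{lem:nested}
Let $H$ be a forest, and let $Y_1,\dots,Y_r$ be disjoint vertex sets whose union meets every tree of $H$. Call a vertex set \emph{$i$-feasible} if it contains $Y_1,\dots,Y_i$ and avoids $Y_{i+1},\dots,Y_r$. Among the $i$-feasible sets that minimise $\partial$ there is one, $U_i$, contained in all the others. These sets can be found in polynomial time, and $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_r=V(H)$.
\end{Lemma}

\begin{proof}
Let $U$ and $W$ be minimisers for $i$ and $j$, where $i\le j$. Then $U\cap W$ is $i$-feasible and $U\cup W$ is $j$-feasible, so by submodularity $U\cap W$ is a minimiser for $i$. The case $i=j$ gives the existence of $U_i$, and the case $i<j$ gives $U_i\subseteq U_j$. For $i\in\{0,r\}$ the minimum is zero, which gives $U_0$ and $U_r$. Finally, a vertex lies in $U_i$ exactly when excluding it destroys all minimisers, and this is a minimum cut computation.
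\end{proof}

The next lemma allows us to work with orderings of the taxa alone.

\begin{Lemma}\label{lem:sweep}
Let $x_1,\dots,x_n$ be an ordering of $X$ of width $w$ on a tree $T$, which may be rooted by subdividing an edge. In polynomial time one can extend it to an ordering of $V(T)$ in which every prefix $U$ has $\partial(U)\le w+O(\log n)$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:nested} with $Y_i=\{x_i\}$, so that $\partial(U_i)\le w$. List the sets $U_i\setminus U_{i-1}$ in turn. Within each, put $x_i$ first and the other vertices in centroid order.

A nonempty prefix has the form $U_{i-1}\cup P$ with $x_i\in P\subseteq U_i\setminus U_{i-1}$. Put $Q=U_i\setminus(U_{i-1}\cup P)$. The set $U_{i-1}\cup Q$ is $(i-1)$-feasible, so $\partial(U_{i-1}\cup Q)\ge\partial(U_{i-1})$. Hence \eqref{eq:sub} gives
\[
\partial(U_{i-1}\cup P)\le\partial(U_i)+2e(P,Q).
\]
All of $P\setminus\{x_i\}$ precedes all of $Q$ in the centroid ordering, so $e(P,Q)\le1+3\log(2n)$.
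\end{proof}

Good orderings will come from averaging. By a \emph{$p$-random subset} we mean one that contains each element independently with probability $p$.

\begin{Lemma}\label{lem:random}
Let $h$ be a real function on the subsets of $\{1,\dots,q\}$ that changes by at most $D$ when one element is added. Suppose that for every $p\in[0,1]$ its expectation on a $p$-random subset is at most $\mu$. Then there is an ordering of $\{1,\dots,q\}$ in which every prefix $J$ has $h(J)\le\mu+2D(1+\sqrt{q\ln q})$.
\end{Lemma}

\begin{proof}
Since $h(\emptyset)\le\mu$, we may assume $q\ge3$. Put $s=\sqrt{q\ln q}$. Give the elements independent uniform labels from $\{1,\dots,q\}$, and let $J_i$ be the set of those with label at most $i$. This is an $(i/q)$-random subset.

McDiarmid's inequality \cite{McD} says that a function of $q$ independent variables, each of which can change it by at most $D$, exceeds its mean by more than $Ds$ with probability at most $e^{-2s^2/q}=q^{-2}$. So each of the $2q$ events $h(J_i)>\mu+Ds$ and $|J_i\setminus J_{i-1}|>1+s$ has probability at most $q^{-2}$. Choose labels for which none occurs, and sort by label. Every prefix is obtained from some $J_i$ by removing at most $1+s$ elements.
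\end{proof}

\section{Maximum parsimony distance on two-state characters}\label{sec:mp}

The proofs are the same for every fixed $t$, so we give them in that generality. It suffices to compute
\[
\Delta(T,T')=\max_f\big(l_f(T')-l_f(T)\big),
\]
since $d^t_{MP}(T,T')$ is the larger of $\Delta(T,T')$ and $\Delta(T',T)$.

\begin{Lemma}\label{lem:dp}
Given an ordering of $X$ with width $w$ on $T$ and width $w'$ on $T'$, one can compute $\Delta(T,T')$ in time $O^*(t^w2^{tw'})$.
\end{Lemma}

\begin{proof}
Root $T'$. A \emph{labelling} gives a state $g(v)$ to every vertex $v$ of $T$ and a nonempty set of states to every edge of $T'$, subject to one rule at each non-root vertex of $T'$. The edge above a taxon $x$ carries $\{g(x)\}$. The edge above any other vertex carries the set that Fitch's algorithm forms from the two edges below it. The \emph{value} of a labelling is the number of union vertices of $T'$ minus the number of mutation edges of $T$. If the restriction $f$ of $g$ to $X$ is fixed, the first number is $l_f(T')$ and the minimum of the second is $l_f(T)$. So the maximum value is $\Delta(T,T')$.

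Apply Lemma \ref{lem:sweep} to each tree. The two vertex orderings agree on $X$, so they can be merged into one ordering of $V(T)\cup V(T')$, and we process the vertices in this order. At any moment, $w+O(\log n)$ edges of $T$ and $w'+O(\log n)$ edges of $T'$ are \emph{open}, meaning that exactly one end has been processed.

A partial labelling covers the processed vertices of $T$ and the edges of $T'$ with a processed end, and obeys the rules at processed vertices. Its value counts the processed union vertices and the mutation edges with both ends processed. Its \emph{signature} consists of the state at the processed end of each open edge of $T$ and the set on each open edge of $T'$. Two partial labellings with the same signature have the same completions, and each completion adds the same amount to both values. It is therefore enough to store the best value for each signature. There are $O^*(t^w2^{tw'})$ signatures, and each can be extended to the next vertex in a bounded number of ways.
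\end{proof}

\subsection{An $O^*(2^d)$ algorithm}

The prefixes of an ordering are themselves two-state characters. So the distance bounds the width, even though we do not yet know its value.

\begin{Theorem}\label{thm:fpt}
For fixed $t$, the distance $d^t_{MP}(T,T')$ can be computed in time $O^*(t^d)$, where $d=d^2_{MP}(T,T')\le d^t_{MP}(T,T')$.
\end{Theorem}

\begin{proof}
Order $X$ as in the centroid ordering of $T'$. Every prefix $Y$ has $\lambda_{T'}(Y)\le3\log(2n)$. By the definition of $d$, it also has $\lambda_T(Y)\le d+3\log(2n)$. Apply Lemma \ref{lem:dp}, and repeat with the trees exchanged.
\end{proof}

\subsection{An $O(1.2600^n)$ algorithm}

To bound the width in terms of $n$, we cut the previous ordering into blocks and shuffle them. The next lemma combines two known facts: the concavity of the multilinear extension of a submodular function \cite{CCPV}, and the mean parsimony score of a random two-state character \cite{Steel}. We include the short proofs.

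\begin{Lemma}\label{lem:third}
Partition $X$ into blocks in any way, and let $Y$ be the union of a $p$-random set of blocks. Then $\mathbb{E}\,\lambda_T(Y)\le n/3$.
\end{Lemma}

\begin{proof}
Suppose that a block is split into two blocks $B_1,B_2$, and condition on the union $Z$ of the other selected blocks. The split changes the expectation by
\[
p(1-p)\big(\lambda_T(Z\cup B_1)+\lambda_T(Z\cup B_2)-\lambda_T(Z)-\lambda_T(Z\cup B_1\cup B_2)\big)\ge0 .
\]
So we may assume that all blocks are single taxa.

If each taxon $x$ is selected with its own probability $p_x$, the expectation is a multilinear polynomial in the $p_x$. Its mixed second derivatives are nonpositive, by submodularity. Setting every $p_x$ equal to $p$ thus gives a concave function of $p$. This function is invariant under $p\mapsto1-p$, so its maximum is at $p=1/2$.

Let $E_n$ be the largest expectation at $p=1/2$ over trees with $n$ leaves; then $E_1=0$ and $E_2=1/2$. For $n\ge3$ take two leaves with a common neighbour. With probability $1/2$ they have the same state, and deleting one of them leaves the score unchanged. Otherwise, deleting both lowers the score by exactly one. In both cases the remaining states are independent and uniform. By induction,
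\[
E_n\le\tfrac12E_{n-1}+\tfrac12(1+E_{n-2})\le\frac{n-1}6+\frac12+\frac{n-2}6=\frac n3. \qedhere
\]
\end{proof}

We can now prove our main theorem.

\begin{Theorem}\label{thm:main}
For fixed $t$ and two trees on $n$ taxa, $d^t_{MP}$ can be computed in time $t^{n/3}\,2^{O(n^{2/3}\log n)}$. In particular, $d^2_{MP}$ can be computed in time $O(1.2600^n)$.
\end{Theorem}

\begin{proof}
Order $X$ as in the centroid ordering of $T'$, and divide this ordering into $q=O(n^{2/3})$ intervals $B_1,\dots,B_q$, each with at most $b=\lceil n^{1/3}\rceil$ taxa. We will permute the intervals, keeping the order inside each one.

Any interval of the original ordering is a difference of two prefixes, so $\lambda_{T'}$ is at most $6\log(2n)$ on it. After any permutation, a prefix is a union of at most $q$ such intervals. Hence the width on $T'$ is always $O(n^{2/3}\log n)$.

Put $h(J)=\lambda_T(\bigcup_{j\in J}B_j)$. By Lemma \ref{lem:third}, Lemma \ref{lem:random} applies with $\mu=n/3$ and $D=b$. So for some permutation, $h$ is at most $n/3+O(n^{2/3}\log n)$ on all prefixes. A permutation that minimises this maximum is found in time $O^*(2^q)$ from the recurrence
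\[
M(\emptyset)=0,\qquad M(J)=\max\Big\{h(J),\ \min_{j\in J}M(J\setminus\{j\})\Big\}.
\]
Stopping inside an interval adds at most $b$, so the width on $T$ is at most $n/3+O(n^{2/3}\log n)$. Apply Lemma \ref{lem:dp}, and repeat with the trees exchanged. The last statement holds because $2^{1/3}<1.26$.
\end{proof}

\subsection{An $O^*(1.4143^n)$ algorithm in polynomial space}

The following greedy argument will be used again in Section \ref{sec:kernel}.

\begin{Lemma}\label{lem:greedy}
Let $T$ be a tree on $X$, and let $X$ be partitioned into classes. In polynomial time one can find, for some $\nu\ge0$:
\begin{itemize}
\item $\nu$ vertex-disjoint paths, each joining two taxa of different classes;
\item a set $S$ of $\nu$ internal vertices such that no component of $T-S$ contains taxa of different classes.
\end{itemize}
\end{Lemma}

\begin{proof}
Root $T$ at an internal vertex. While the remaining tree contains taxa of different classes, take a lowest vertex $v$ that has two such taxa below it. The path between them passes through $v$. Record this path, put $v$ in $S$, and delete $v$ with all its descendants. Each component of $T-S$ is either the final remainder, or the subtree at a child of some $v$ at the time when $v$ was chosen. So it meets at most one class.
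\end{proof}

\begin{Theorem}\label{thm:space}
For fixed $t$, $d^t_{MP}$ can be computed in time $O^*(t^{n/2})$ and polynomial space.
\end{Theorem}

\begin{proof}
Apply Lemma \ref{lem:greedy} to $T$ with every taxon in its own class. Then $|S|\le n/2$, and each component of $T-S$ contains at most one taxon. Try all assignments of states to $S$. For a fixed assignment, the least number of mutation edges in an extension of $f$ that respects it has the form $c+\sum_{x\in X}c_x(f(x))$. The numbers $c$ and $c_x(\cdot)$ are computed in polynomial time, one component at a time. It remains to maximise $l_f(T')-c-\sum_xc_x(f(x))$ over $f$. This is done bottom-up on $T'$, by storing for each vertex and each possible Fitch set the best contribution of the subtree below. The best result over all assignments is $\Delta(T,T')$.
\end{proof}

\section{A linear kernel}\label{sec:kernel}

We compare $d^2_{MP}$ with $d_{TBR}$. The use of a partition of one tree together with conflicting quartets goes back to \cite{JKS}, and the next lemma is a simple special case of the leg-disjoint quartets of \cite{Deen}. The additional ingredient is a random two-colouring of the partition.

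\begin{Lemma}\label{lem:quartets}
Let $\{u_i,v_i,u_i',v_i'\}$, $1\le i\le r$, be sets of four taxa that span pairwise vertex-disjoint subtrees of $T$. Suppose that the $2r$ paths $u_iv_i$ and $u_i'v_i'$ in $T'$ are pairwise vertex-disjoint, but that for every $i$ the paths $u_iv_i$ and $u_i'v_i'$ meet in $T$. Then $d^2_{MP}(T,T')\ge r$.
\end{Lemma}

\begin{proof}
Since $T$ is binary, after possibly exchanging $u_i'$ and $v_i'$ some edge $e_i$ of $T$ separates $\{u_i,u_i'\}$ from $\{v_i,v_i'\}$. It lies in the subtree spanned by these four taxa. Two-colour $T$ so that the mutation edges are exactly $e_1,\dots,e_r$, and let $f$ be the resulting character. Then $l_f(T)\le r$. Each of the $2r$ disjoint paths in $T'$ has ends of different colours, so $l_f(T')\ge2r$.
\end{proof}

\begin{Theorem}\label{thm:tbr}
For all trees $T,T'$ on $X$ we have $d_{TBR}(T,T')\le20\,d^2_{MP}(T,T')$.
\end{Theorem}

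\begin{proof}
Put $d=d^2_{MP}(T,T')$ and $\kappa=d_{TBR}(T,T')$. Let $F$ be an agreement forest with $\kappa+1$ components, and let $M$ be a set of $\kappa$ edges of $T$ whose deletion partitions $X$ into these components.

\emph{Step 1: dividing $T$.} Root $T$ at a leaf. While the remaining tree has at least four edges of $M$, take a lowest edge $e$ such that $e$ and the edges below it include at least four edges of $M$. Delete $e$ and set aside the subtree below it. This subtree has at most $3+3=6$ edges of $M$. In all we delete $q\le\kappa/4$ edges and divide $T$ into subtrees, each with at most six edges of $M$. Call the set of taxa in such a subtree a \emph{class}. Each class meets at most seven components of $F$.

\emph{Step 2: dividing $T'$.} Apply Lemma \ref{lem:greedy} to $T'$ and these classes. Colour each subtree from Step 1 red or blue, independently and uniformly. The resulting character has expected score at most $q/2$ on $T$. Each of the $\nu$ paths has differently coloured ends with probability $1/2$, so the expected score on $T'$ is at least $\nu/2$. Hence $\nu\le q+2d$.

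The forest $T'-S$ has at most $2\nu+1$ components. They induce a partition $P$ of $X$ that refines the classes and whose parts span disjoint subtrees of $T'$, with
\[
|P|\le2q+4d+1\le\kappa/2+4d+1 .
\]

\emph{Step 3: few classes are bad.} Call a class \emph{good} if its parts $Y\in P$ all satisfy $T|Y=T'|Y$ and span disjoint subtrees of $T$, and \emph{bad} otherwise. A bad class contains four taxa $u,v,u',v'$ whose paths $uv$ and $u'v'$ meet in $T$ and are disjoint in $T'$, with each of the pairs $\{u,v\}$ and $\{u',v'\}$ inside one part. Indeed, if $T|Y\ne T'|Y$, take four taxa of $Y$ on which the trees differ; these exist because a binary tree is determined by its quartets \cite{SS}. If $T[Y]$ and $T[Y']$ share a vertex, take $u,v\in Y$ and $u',v'\in Y'$ whose paths pass through it.

Different classes span disjoint subtrees of $T$, and different parts span disjoint subtrees of $T'$. By Lemma \ref{lem:quartets} there are at most $d$ bad classes.

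\emph{Step 4: a new agreement forest.} In each good class keep the parts of $P$. In each bad class take the common refinement of $P$ and $F$. If a bad class contains $j$ parts of $P$, then $j-1$ edges of $T'$ separate them, and at most six further edges separate the components of $F$ that meet the class. So the refinement has at most $j+6$ parts, and they span disjoint subtrees of $T'$.

Each refined part lies in a component of $F$, so the two trees agree on it. Two refined parts in different components of $F$ span disjoint subtrees of $T$. The same holds for two refined parts in one component $Y$, because they do so in $T'$ and $T|Y=T'|Y$. Parts from different classes span disjoint subtrees in both trees. We have therefore built an agreement forest, and
\[
\kappa+1\le|P|+6d\le\kappa/2+10d+1 .
\]
This gives $\kappa\le20d$.
\end{proof}

Applying Theorem \ref{thm:tbr} to the output of (R2), and using $d^2_{MP}\le d^t_{MP}$, we obtain the kernel.

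\begin{Corollary}\label{cor:kernel}
For every $t\ge2$, a pair of distinct trees can be reduced in polynomial time to a pair with the same value of $d^t_{MP}$ and with $O(d^t_{MP})$ taxa.
\end{Corollary}

\section{Improved algorithms for agreement forests}\label{sec:maf}

We work with pairs $H,H'$ of forests on a common set of labelled leaves. Every vertex has degree 0, 1 or 3, and the leaves are the vertices of degree at most 1. Agreement forests and $\maf(H,H')$ are defined as before, except that each component must lie in one tree of $H$ and in one tree of $H'$.

In the \emph{rooted} variant the edges are directed, and each internal vertex has one incoming and two outgoing edges. To form $H|Y$ we suppress only vertices with one incoming and one outgoing edge, and equality of trees must respect directions. A rooted phylogenetic tree is put in this form by the customary extra leaf above its root \cite{BS}. Everything below applies to both variants.

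The \emph{size} of a tree is its number of internal vertices. A tree of size $s$ has at most $s+2$ leaves and at most $2s+1$ edges.

\subsection{Cutting both trees into small pieces}

We record cut edges by pairs of marker leaves, a device also used in \cite{Shi}.

\begin{Lemma}\label{lem:shatter}
Let $2\le b\le n$ be an integer. In time $O^*(2^{O((n/b)\log b)})$ one can list triples $(H,H',c)$ such that $\maf(T,T')$ is the minimum of $\maf(H,H')-c$ over the list. In every triple $0\le c=O(n/b)$, and each of $H,H'$ consists of $O(n/b)$ trees of size at most $b$.
\end{Lemma}

\begin{proof}
To \emph{mark} an edge means to replace it by two pendant edges, one at each of its ends, leading to new leaves $\sigma$ and $\tau$. In the rooted variant the directions are inherited, and $\sigma$ is attached to the tail. Given a pair $H,H'$ and an edge $e$, say of $H$, consider the following branches.
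\begin{itemize}
\item[(a)] Mark $e$, and add $\sigma,\tau$ to $H'$ as isolated vertices. This branch has \emph{offset} 2.
\item[(b)] Choose an edge $e'$ in a tree of $H'$ that shares a leaf with the tree containing $e$. Mark both $e$ and $e'$ with the same labels $\sigma,\tau$, trying both placements in the unrooted variant. This branch has offset 1.
\end{itemize}
We claim that $\maf(H,H')$ is the minimum, over the branches, of the new optimum minus the offset.

Take an optimal agreement forest for $H,H'$. If $e$ lies in no subtree $H[Y]$, adding $\{\sigma\}$ and $\{\tau\}$ gives an agreement forest for (a). If $e$ lies in $H[Y]$, it lies on the path representing some edge of $H|Y=H'|Y$. Choose $e'$ on the corresponding path of $H'[Y]$. Splitting $Y$ at this edge, and adding one marker to each side, gives an agreement forest for a branch (b) with one more component.

Conversely, in (a) the markers are singleton components and can be removed. In (b) they lie in distinct components $Y_\sigma$ and $Y_\tau$, which we replace by $(Y_\sigma\cup Y_\tau)\setminus\{\sigma,\tau\}$. If neither is a singleton, the new component is obtained by gluing the two along $e$ in $H$ and along $e'$ in $H'$. Otherwise it is empty or a subset of one of them. In each case we get an agreement forest for $H,H'$ with at least one component fewer. This proves the claim.

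Now start from $T,T'$. While the largest tree in the two forests has size $s>b$, branch on one of its edges that has at least $(s-1)/3$ internal vertices on each side. Such an edge exists because the degrees are at most 3. There are $O(s^2)$ branches. Let $c$ be the sum of the offsets along the way.

Marking only splits trees, and the total size stays at most $2n$. Fix $i\ge0$ and put $\theta=2^ib/3$. The sum of $\max(0,\text{size}-\theta)$ over all trees never increases, and it drops by at least $\theta$ in each step with $2^ib<s\le2^{i+1}b$. So there are at most $6n/(2^ib)$ such steps on any branch. There are thus $O(n/b)$ steps in all, and each adds a bounded number of trees. The logarithm of the number of final triples is at most
\[
\sum_{i\ge0}\frac{6n}{2^ib}\cdot O\big(\log(2^ib)\big)=O\Big(\frac nb\log b\Big). \qedhere
\]
\end{proof}

\subsection{Counting stable sets}

Call $U\subseteq V(H)$ \emph{stable} if every internal vertex has at least two neighbours on its own side of the partition $U\mid V(H)\setminus U$. This is the local property that leads to matchings in \cite{KMW}. We count stable sets by the method of invariant convex sets \cite{Rote}, which is also used there; three vectors suffice in our case. The golden ratio plays a similar role in the separation step of \cite{Shi}.

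\begin{Lemma}\label{lem:count}
For any set $Y$ of leaves of $H$ and any $m\ge0$, at most $\phi^m$ stable sets $U$ have leaf set $Y$ and $\partial(U)\le m$.
\end{Lemma}

\begin{proof}
Put $z=1/\phi$, so that $z+z^2=1$. We show that $\sum z^{\partial(U)}\le1$, where the sum is over all stable sets with leaf set $Y$. The sum is a product over the trees of $H$, so we may assume that $H$ is a single tree with at least one edge. Ignore any directions and root $H$ at a leaf. Call the vertices of $U$ red and the others blue.

For a non-root vertex $v$, consider the colourings of the subtree at $v$ that give the leaves their prescribed colours, satisfy the stability condition strictly below $v$, and give at most one child of $v$ a colour different from $v$. A colouring with $j$ mutation edges has weight $z^j$. Let $\alpha$ and $\beta$ be the total weights of those with $v$ red and blue, respectively. Let $\alpha^\circ$ and $\beta^\circ$ be the same totals when no child may differ from $v$.

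A leaf has the vector $(\alpha,\beta,\alpha^\circ,\beta^\circ)$ equal to $\mathbf r=(1,0,1,0)$ or $\mathbf s=(0,1,0,1)$. A vertex that differs from its parent must agree with its children. So if the children of $v$ have vectors $\mathbf w_1,\mathbf w_2$, then $v$ has the vector
\[
\mathbf w_1*\mathbf w_2=\big(\alpha_1\alpha_2+z(\alpha_1\beta_2^\circ+\beta_1^\circ\alpha_2),\ \ \beta_1\beta_2+z(\beta_1\alpha_2^\circ+\alpha_1^\circ\beta_2),\ \ \alpha_1\alpha_2,\ \ \beta_1\beta_2\big).
\]
Put $\mathbf c=(z,z,0,0)$. Let $K$ be the set of nonnegative vectors that are bounded coordinatewise by a convex combination of $\mathbf r,\mathbf s,\mathbf c$. We have
\begin{align*}
\mathbf r*\mathbf r&=\mathbf r, & \mathbf r*\mathbf c&=(z,z^2,z,0)\le z\mathbf r+z^2\mathbf s,\\
\mathbf s*\mathbf s&=\mathbf s, & \mathbf s*\mathbf c&=(z^2,z,0,z)\le z^2\mathbf r+z\mathbf s,\\
\mathbf r*\mathbf s&=\mathbf c, & \mathbf c*\mathbf c&=(z^2,z^2,z^2,z^2)\le\tfrac12\mathbf r+\tfrac12\mathbf s .
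\end{align*}
The product $*$ is commutative and bilinear with nonnegative coefficients, so $K$ is closed under it. Hence the vector at the child of the root lies in $K$. The required sum is $\alpha+z\beta^\circ$ or $\beta+z\alpha^\circ$ for this vector, according to the colour of the root. Both expressions are at most 1 on $\mathbf r,\mathbf s,\mathbf c$, and hence on $K$.
\end{proof}

\subsection{An $O^*(1.2721^k)$ algorithm}

We sweep through the trees of $H'$ and remember which part of $H$ has been given away. In a random order, at most about half of the boundaries between components are open at any one time. This halves the exponent in Lemma \ref{lem:count}.

\begin{Theorem}\label{thm:maf}
For two unrooted or two rooted trees on $n$ taxa, $k=\maf(T,T')$ can be computed in time $\phi^{k/2}\,2^{O(k^{4/5}\log k)}+\poly(n)$. This is $O^*(1.2721^k)$, and also $O(1.2721^n)$.
\end{Theorem}

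\begin{proof}
We show how to decide whether $\maf(T,T')\le\ell$ in time $\phi^{\ell/2}2^{O(n^{4/5}\log n)}$. The theorem follows by first applying (R1) and then trying $\ell=1,2,\dots$, since $\sqrt\phi<1.2721$ and $k\le n+1$.

Apply Lemma \ref{lem:shatter} with $b=\lceil n^{1/5}\rceil$. For each triple we must decide whether $\maf(H,H')\le\ell+c$. Let $X_1,\dots,X_q$ be the leaf sets of the trees of $H'$, so that $q=O(n^{4/5})$. Let $H_j$ be the union of the trees of $H$ that meet $X_j$. It has at most $D=(b+2)(2b+1)$ edges and $O(b^2)$ vertices. Put
\[
m=\frac{\ell+c}2+2D\big(1+\sqrt{q\ln q}\big)=\frac\ell2+O(n^{4/5}\log n).
\]

\emph{The algorithm.} We define an acyclic digraph. Its nodes are the stable sets $U\subseteq V(H)$ with $\partial(U)\le m$ whose leaf set is a union of some of the $X_j$. There is an arc from $U$ to $U'\supseteq U$ if, for some $j$, the set $U'\setminus U$ lies in $H_j$ and has leaf set exactly $X_j$. The cost of this arc is the least number of parts in a partition of $X_j$ that satisfies the conditions for an agreement forest and has $H[Y]$ inside $U'\setminus U$ for each part $Y$.

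By Lemma \ref{lem:count} there are at most $2^q\phi^m$ nodes. The arcs leaving a node, and their costs, are found by brute force in time $O^*(2^{O(b^2)})$. So by exploring forwards from $\emptyset$, we find a cheapest path from $\emptyset$ to $V(H)$ within the claimed time. The sets $U'\setminus U$ along a path are disjoint, so every such path yields an agreement forest whose number of components is the cost of the path.

\emph{A cheap path exists.} Suppose that $F$ is an agreement forest for $H,H'$ with at most $\ell+c$ components. Grow the subtrees $H[Y]$, $Y\in F$, into a partition of $V(H)$ into connected regions, one for each component. Since $H$ is a forest, fewer than $|F|$ edges join different regions. For $J\subseteq\{1,\dots,q\}$, let $W(J)$ be the union of the regions of those components that lie in some $X_j$ with $j\in J$. Put $h(J)=\partial(W(J))$.

For a $p$-random set $J$, an edge between two regions is cut with probability at most $2p(1-p)\le1/2$. So $\mathbb E\,h(J)\le(\ell+c)/2$. Adding $j$ to $J$ changes $W(J)$ only inside $H_j$, and thus changes $h$ by at most $D$. By Lemma \ref{lem:random} we may renumber the $X_j$ so that $h(\{1,\dots,i\})\le m$ for all $i$.

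Let $Y_j$ be the union of the vertex sets of the subtrees $H[Y]$ with $Y\in F$ and $Y\subseteq X_j$. Take $U_0,\dots,U_q$ from Lemma \ref{lem:nested}. The set $W(\{1,\dots,i\})$ is $i$-feasible, so $\partial(U_i)\le m$. Moreover $U_i$ is stable. An internal vertex in some $H[Y]$ has two neighbours in $H[Y]$, and these are on its side. Any other internal vertex that violated stability could be moved to the other side, preserving feasibility and lowering $\partial$. So each $U_i$ is a node.

The minimisation defining $U_i$ splits over the trees of $H$, and outside $H_i$ its constraints are the same as for $U_{i-1}$. Hence $Y_i\subseteq U_i\setminus U_{i-1}\subseteq V(H_i)$. So there is an arc from $U_{i-1}$ to $U_i$ whose cost is at most the number of components of $F$ in $X_i$. These arcs form a path from $\emptyset$ to $V(H)$ of cost at most $|F|$.
\end{proof}

\section{Discussion: subexponential time and open questions}\label{sec:disc}

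\subsection{Reductions to 3-SAT}

It is natural to ask whether the bases 2 and 1.2721 can be brought arbitrarily close to 1. We show that they can if the Exponential Time Hypothesis \cite{IPZ} fails.

\begin{Theorem}\label{thm:sat}
Suppose that for every $\delta>0$, 3-SAT on $N$ variables can be solved in time $O(2^{\delta N})$. Then for every $\varepsilon>0$ and fixed $t$, the distance $d=d^t_{MP}(T,T')$ can be computed in time $O(2^{\varepsilon d})+\poly(n)$. Likewise $k=\maf(T,T')$, rooted or unrooted, can be computed in time $O(2^{\varepsilon k})+\poly(n)$.
\end{Theorem}

\begin{proof}
We use two standard facts. The sum of $N$ bits is computed by a Boolean circuit of size $O(N)$. Satisfiability of a circuit of size $N$ reduces to 3-SAT on $O(N)$ variables.

For $d^t_{MP}$, Corollary \ref{cor:kernel} lets us assume $n=O(d)$. For each $j\le n$, Fitch's algorithm gives a circuit of size $O(n)$ that takes a character $f$ and tests whether $|l_f(T)-l_f(T')|\ge j$. Solve these instances with a sufficiently small $\delta$.

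For $\maf$, (R1) lets us assume $n=O(k)$. Apply Lemma \ref{lem:shatter} with a constant $b$ so large that the list is produced in time $O^*(2^{\varepsilon k/3})$. For each triple, introduce a Boolean variable for every nonempty leaf set $Y$ that lies in one tree of each forest and has $H|Y=H'|Y$. There are $O(n)$ variables, and each vertex of $H$ or $H'$ lies in the subtrees spanned by only boundedly many of these sets; the constants depend on $b$. A circuit of size $O(n)$ therefore tests that each leaf is covered exactly once, that each internal vertex is covered at most once, and that at most $j$ sets are chosen. Choose $\delta$ so that each of these instances is solved in time $O(2^{\varepsilon k/3})$.
\end{proof}

\subsection{What remains open}

Theorem \ref{thm:sat} is our only conditional result. We have not proved a subexponential bound unconditionally, and we do not claim that any of our constants is optimal. Theorems \ref{thm:fpt}, \ref{thm:main} and \ref{thm:maf} use exponential space, and it would be useful to match them in polynomial space. Finally, when the number of states is unrestricted, the sets produced by Fitch's algorithm can be large, so that even one open edge of $T'$ is expensive. Our method therefore does not improve the $O^*(\phi^n)$ algorithm of Kelk and Stamoulis \cite{KS} for that problem.

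\end{document}
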